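\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\begin{frontmatter}

\title{4-Regular 4-Connected Hypohamiltonian Graphs on 232 Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-Hamiltonian graph is hypohamiltonian if all of its vertex-deleted subgraphs are Hamiltonian. Thomassen asked in 1978 whether such a graph can avoid cubic vertices. The first examples were found recently by Jooken, but they rely on vertices of large degree and leave open whether a hypohamiltonian graph can be 4-regular. That problem is settled here: there is a 4-regular 4-connected hypohamiltonian graph of every even order from 232 onwards. For the path analogue, it is shown that there is a 4-regular 4-connected bipartite hypotraceable graph of every even order from 1120 onwards. Even without regularity, the smallest 4-connected hypohamiltonian and hypotraceable graphs known previously had 548 and 4932 vertices, respectively. All proofs can be checked by hand.
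\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}
\noindent A graph $G$ is \emph{hypohamiltonian} if $G-v$ has a Hamiltonian cycle for every vertex $v$, while $G$ itself has none. With Hamiltonian paths in place of Hamiltonian cycles, $G$ is called \emph{hypotraceable}. Every hypohamiltonian graph is 3-connected, and the Petersen graph shows that it can be cubic.

For decades all known hypohamiltonian graphs contained cubic vertices. In 1978 Thomassen \cite{T} proved that the planar ones must do so, and asked which values the minimum degree and the connectivity can take in general. The case of minimum degree at least 4 became Problem~4.56 in Bondy's survey \cite{B}. It was solved in 2026 by Jooken \cite{J2}, who constructed hypohamiltonian graphs with connectivity and minimum degree $k$ for every $k\ge 3$. For $k=4$ these graphs have at least 548 vertices, and some of their vertices have degree 17 or more. Further hypohamiltonian graphs, with much larger degrees, arise from the disproof by Lin and Wang \cite{LW} of a conjecture of Gr\"unbaum.

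This leaves the sparsest case of Thomassen's problem: is there a \emph{4-regular} hypohamiltonian graph? To our knowledge no example was known, of any connectivity. Nash-Williams had once conjectured that all 4-regular 4-connected graphs are Hamiltonian. Meredith \cite{M} disproved this in 1973 by replacing vertices with copies of $K_{4,3}$, and his substitution is a standard source of non-Hamiltonian regular graphs. It never produces a hypohamiltonian graph, however. If a vertex of the larger class of a copy of $K_{4,3}$ is deleted, then a cycle through the three vertices of the smaller class has length~6.

We answer the question affirmatively, with 4-connected graphs of every even order $n\ge 232$. We also obtain 4-regular 4-connected bipartite hypotraceable graphs of every even order $n\ge 1120$. The existence of bipartite hypotraceable graphs was a problem of Gr\"otschel, solved by Jooken \cite{J1} with graphs that are neither regular nor 4-connected.

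Our graphs are assembled from pieces with four terminals, a method that goes back to Chv\'atal \cite{C}. The way in which we put the pieces together follows Jooken: the path conditions, the three-piece chain and the arrangement along the Petersen graph are from \cite{J1}, and the colour count around a twisted ring is from \cite{J2}. The essential piece in \cite{J1} comes from a cubic graph of Ellingham and Horton \cite{EH}. Our main contribution is a piece with the required behaviour in which every vertex receives degree~4. It is designed so that a degree count becomes tight when all four terminals are used, which forces enough edges to control how the terminals are paired. When only two terminals are used, the count has enough slack to allow any vertex to be deleted.

Let $C^1_k$ and $P^1_k$ be the least orders of $k$-connected graphs in which no vertex lies on all longest cycles and on all longest paths, respectively. Gr\"unbaum \cite{G} asked in 1974 whether these numbers are finite for $k\ge 4$. Jooken \cite{J2} showed that they are, with $C^1_4\le 548$ and $P^1_4\le 4932$. Our graphs give $C^1_4\le 232$ and $P^1_4\le 1120$.

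Section~\ref{sec:cells} introduces the pieces, which we call cells, and the rules for combining them. Section~\ref{sec:block} contains the construction of the new cell. The theorems on hypohamiltonian and hypotraceable graphs are proved in Section~\ref{sec:results}, and Section~\ref{sec:con} lists some remaining questions.

\section{Cells}\label{sec:cells}
\noindent Graphs are finite and simple; multigraphs may have parallel edges but no loops. Let $H$ be a bipartite graph with equally many black and white vertices. Suppose that two black vertices $a,a'$ and two white vertices $b,b'$ have degree~3, and that all other vertices have degree~4. We call $a,b$ the \emph{left terminals} and $a',b'$ the \emph{right terminals}, adding a subscript when several graphs are involved. We say that $H$ is a \emph{cell} if the following conditions hold (compare \cite[Section~2.2]{J1}).

\begin{description}
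\item[(C1)] $H$ has a Hamiltonian $ab'$-path and a Hamiltonian $ba'$-path.
\item[(C2)] $H-v$ has a Hamiltonian $bb'$-path for every black vertex $v$, and a Hamiltonian $aa'$-path for every white vertex $v$.
\end{description}

A \emph{cover} of a cell is a spanning subgraph each of whose components is a path between two distinct terminals. It thus consists of one or two paths.

In all our constructions a cell $H$ is a proper induced subgraph of a graph $G$ of maximum degree~4. Only terminals can then have a neighbour outside $H$, and each has at most one. Let $F$ be a Hamiltonian cycle of $G$, or a Hamiltonian path of $G$ with no end in $H$, or, if $G$ is itself a cell, a cover of~$G$. The restriction of $F$ to $H$ is then a cover of $H$, which we call the \emph{trace} of~$F$. Its ends are the terminals at which $F$ ends or leaves $H$.

\begin{lem}\label{lem:balance}
A cover of a cell has equally many black and white ends, and at least one of each colour.
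\end{lem}

\begin{proof}
Let the cell have $m$ vertices of each colour. The number of edges of the cover equals $2m$ minus the number of black ends, and it also equals $2m$ minus the number of white ends. Every cover has at least two ends.
\end{proof}

Let $H^+$ be the graph obtained from $H$ by adding a vertex adjacent to the four terminals. We call $H$ \emph{solid} if $H^+$ is 4-connected. Equivalently, $H$ is 3-connected, and whenever at most three vertices are deleted from $H$, every remaining component contains a terminal.

We need two \emph{small cells}, $H_8$ and $H_{10}$. The graph $H_8$ is the complete bipartite graph with black vertices $p_1,\dots,p_4$ and white vertices $q_1,\dots,q_4$, minus the edges $p_1q_1$ and $p_2q_2$. The graph $H_{10}$ has black vertices $p_1,\dots,p_5$ and white vertices $q_1,\dots,q_5$, and $p_iq_j$ is an edge unless $i=j$ or $\{i,j\}=\{1,2\}$. In both graphs $(a,a',b,b')=(p_1,p_2,q_1,q_2)$.

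\begin{lem}\label{lem:small}
The graphs $H_8$ and $H_{10}$ are solid cells. In each of them, every black terminal is joined to every white terminal by a Hamiltonian path.
\end{lem}

\begin{proof}
Consider the following paths.
\[
\begin{array}{c|l|l}
\text{Omitted vertex} & H_8 & H_{10}\\ \hline
\text{none} & p_1q_3p_2q_4p_3q_2p_4q_1 & p_1q_3p_2q_4p_3q_5p_4q_2p_5q_1\\
\text{a white terminal} & p_1q_3p_3q_2p_4q_4p_2 & p_1q_3p_4q_2p_5q_4p_3q_5p_2\\
\text{another white vertex} & p_1q_2p_3q_3p_4q_1p_2 & p_1q_3p_4q_1p_5q_2p_3q_4p_2
\end{array}
\]
In the first row we may interchange $p_1$ with $p_2$ and, independently, $q_1$ with~$q_2$. This proves the last assertion and (C1). The other two rows give (C2) by symmetry.

Adding two edges between terminals turns $H_8$ into $K_{4,4}$, and $H_{10}$ into $K_{5,5}$ minus a perfect matching. Both of these graphs are 4-connected. Hence the deletion of at most three vertices from a small cell leaves no component without a terminal.

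It remains to check 3-connectivity. Deleting two vertices from $H_8$ leaves $K_{2,4}$ or $K_{3,3}$ minus a matching, which is connected. In $H_{10}$ the non-terminals induce a 6-cycle, on which each terminal has three neighbours. If at most one vertex of this cycle is deleted, the remainder is therefore connected. If two of its vertices are deleted, then $p_1,p_2$ and its surviving white vertices induce a connected graph, as do $q_1,q_2$ and its surviving black vertices. A surviving edge of the cycle joins these two graphs.
\end{proof}

To \emph{substitute} a cell for a vertex $v$ of degree 4 means to delete $v$ and attach its four edges to the four terminals, one to each. The next lemma supplies all the connectivity that we need.

\begin{lem}\label{lem:conn}
Each of the following operations produces a $4$-connected graph:
\begin{itemize}
\item[(i)] substituting a solid cell for a vertex of degree $4$ in a $4$-connected graph;
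\item[(ii)] substituting solid cells for all vertices of a $4$-regular $4$-edge-connected multigraph.
\end{itemize}
\end{lem}

\begin{proof}
We delete a set $R$ of at most three vertices from the new graph and show that the remainder is connected.

(i) Let $H$ be substituted for the vertex $v$ of $G$. If $R$ misses $H$, it suffices to note that $H$ and $G-R$ are connected. If $R\subseteq V(H)$, then every component of $H-R$ contains a terminal, and so is attached to the connected graph $G-v$. Otherwise $R$ has at most two vertices inside $H$ and at most two outside. Then $H-R$ and $G-v-R$ are connected, and one of the four disjoint edges between them survives.

(ii) Let $M$ be the multigraph. If no cell contains three vertices of $R$, then every cell stays connected and at most three edges of $M$ are lost. Otherwise $R$ lies in the cell $H$ substituted for some vertex $v$. The multigraph $M-v$ is connected, since otherwise one of its components would be attached to $v$ by at most two edges. Hence the other cells together form a connected graph, to which every component of $H-R$ is attached through a terminal.
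\end{proof}

The \emph{product} $HK$ of two disjoint cells is obtained by adding the edges $a'_Hb_K$ and $b'_Ha_K$. Its left terminals are those of $H$, and its right terminals are those of $K$. This operation is associative.

\begin{lem}\label{lem:product}
The product of two cells is a cell.
\end{lem}

\begin{proof}
The conditions on colours and degrees are clear. For (C1), join the two $ab'$-paths, or the two $ba'$-paths. If $v$ is a black vertex of $H$, join the $bb'$-path of $H-v$ to the $ab'$-path of $K$. If $v$ is a black vertex of $K$, join the $ba'$-path of $H$ to the $bb'$-path of $K-v$. White vertices are treated symmetrically.
\end{proof}

We distinguish two special kinds of cells. A cell is \emph{blocking} if every cover with two paths consists of an $ab$-path and an $a'b'$-path. It is \emph{strict} if every cover is a single $ab'$-path or a single $ba'$-path. The following is a variant of \cite[Lemma~4]{J1}.

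\begin{lem}\label{lem:strict}
If $B_1$ and $B_2$ are blocking cells and $H$ is any cell, then $B_1HB_2$ is a strict cell.
\end{lem}

\begin{proof}
The product is a cell by Lemma~\ref{lem:product}. Let $F$ be a cover of it, and follow $F$ from a vertex of $H$ to an end. By symmetry we may assume that this end is a left terminal of $B_1$. The trace on $B_1$ then contains a path from a right terminal to a left terminal. As $B_1$ is blocking, this path is the whole trace. Thus $F$ has exactly one end in $B_1$ and uses exactly one edge between $B_1$ and~$H$.

Every trace has an even number of ends. It follows that $F$ uses exactly one edge between $H$ and $B_2$, and then that it has exactly one end in $B_2$. So $F$ is a single path from a left terminal to a right terminal. Its ends have different colours by Lemma~\ref{lem:balance}.
\end{proof}

Neither of the small cells is blocking. In Section~\ref{sec:block} we combine twelve of them into a cell that is.

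\section{Construction of a blocking cell}\label{sec:block}
\noindent We first define a graph $S$ on 24 vertices, the \emph{skeleton}. It has black vertices $x_1,\dots,x_6$, white vertices $y_1,\dots,y_6$, and twelve further vertices $X_{ij}$ and $Y_{ij}$, $1\le i<j\le 4$, which we call \emph{nodes}. Every edge is incident with a node. The four neighbours of each node are divided into a \emph{black side} and a \emph{white side}, as listed in Table~\ref{tbl:skeleton}. The vertices $x_1,x_4,y_1,y_4$ have degree 3, and all other vertices have degree~4.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|l|l||c|l|l|}
\hline
Node & Black side & White side & Node & Black side & White side\\
\hline
$X_{12}$ & $x_1,x_2$ & $y_6,Y_{12}$ & $Y_{12}$ & $x_6,X_{12}$ & $y_1,y_2$\\
$X_{13}$ & $x_1,x_3$ & $y_2,y_5$ & $Y_{13}$ & $x_2,x_5$ & $y_1,y_3$\\
$X_{14}$ & $x_1,x_4$ & $y_5,y_6$ & $Y_{14}$ & $x_5,x_6$ & $y_1,y_4$\\
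$X_{23}$ & $x_2,x_3$ & $y_5,y_6$ & $Y_{23}$ & $x_5,x_6$ & $y_2,y_3$\\
$X_{24}$ & $x_2,x_4$ & $y_3,y_5$ & $Y_{24}$ & $x_3,x_5$ & $y_2,y_4$\\
$X_{34}$ & $x_3,x_4$ & $y_6,Y_{34}$ & $Y_{34}$ & $x_6,X_{34}$ & $y_3,y_4$\\
\hline
\end{tabular}
\caption{The skeleton $S$}
\label{tbl:skeleton}
\end{table}

We use two automorphisms of $S$. The first, $\sigma$, interchanges $x_i$ with $y_i$ and $X_{ij}$ with $Y_{ij}$, and it interchanges black sides with white sides. The second, $\tau$, applies the permutation $(1\,4)(2\,3)$ to all indices, the double indices being unordered. It preserves the colours of the sides.

Now substitute a small cell for every node, attaching the edges of its black side to the white terminals and the edges of its white side to the black terminals. Denote the resulting graph by $B$, and put
\[
(a,a',b,b')=(x_1,x_4,y_1,y_4).
\]
The edges $X_{12}Y_{12}$ and $X_{34}Y_{34}$ now join a black terminal of the first cell to a white terminal of the second. Hence $B$ is bipartite, with equally many vertices of each colour. If $s$ of the twelve small cells are copies of $H_{10}$, then $B$ has order $108+2s$. Everything below holds for any choice of the small cells.

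\begin{lem}\label{lem:Bcell}
The graph $B$ is a cell.
\end{lem}

\begin{proof}
Say that a path in $S$ \emph{crosses} a node if it enters the node from one side and leaves it on the other. By Lemma~\ref{lem:small}, such a passage can be replaced by a Hamiltonian path of the corresponding small cell. If the path instead uses both edges of the black side, then by (C2) the passage can be replaced by a path through the whole small cell except for any one prescribed black vertex.

The first path in Table~\ref{tbl:paths} spans $S$ and crosses every node, so it gives a Hamiltonian $x_1y_4$-path of $B$. Its image under $\sigma$ gives a Hamiltonian $y_1x_4$-path. This proves (C1).

The path in the row labelled $x_i$ spans $S-x_i$ and crosses every node. The path in a row labelled by a node spans $S$, uses both edges of the black side of that node, and crosses all other nodes. Together with their images under $\tau$, these rows account for all six vertices $x_i$ and all twelve nodes. Hence $B-v$ has a Hamiltonian $y_1y_4$-path for every black vertex $v$. The images of these paths under $\sigma$ give the other half of (C2) in the same way.
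\end{proof}

\begin{table}[htbp]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}
\hline
Case & Path in $S$\\
\hline
-- & $x_1X_{12}y_6X_{23}x_2Y_{13}y_1Y_{14}x_5Y_{24}y_2Y_{12}x_6Y_{23}y_3X_{24}x_4X_{14}y_5X_{13}x_3X_{34}Y_{34}y_4$\\
\hline
$x_1$ & $y_1Y_{13}x_5Y_{24}y_2Y_{12}X_{12}x_2X_{24}y_5X_{13}x_3X_{23}y_6X_{14}x_4X_{34}Y_{34}y_3Y_{23}x_6Y_{14}y_4$\\
$x_2$ & $y_1Y_{13}x_5Y_{24}y_2Y_{12}X_{12}x_1X_{13}y_5X_{24}x_4X_{14}y_6X_{23}x_3X_{34}Y_{34}y_3Y_{23}x_6Y_{14}y_4$\\
$x_5$ & $y_1Y_{14}x_6Y_{23}y_2Y_{12}X_{12}x_1X_{13}y_5X_{24}x_2Y_{13}y_3Y_{34}X_{34}x_4X_{14}y_6X_{23}x_3Y_{24}y_4$\\
$x_6$ & $y_1Y_{14}x_5Y_{23}y_2Y_{12}X_{12}x_1X_{13}y_5X_{24}x_2Y_{13}y_3Y_{34}X_{34}x_4X_{14}y_6X_{23}x_3Y_{24}y_4$\\
\hline
$X_{12}$ & $y_1Y_{14}x_5Y_{24}y_2Y_{12}x_6Y_{23}y_3Y_{13}x_2X^*_{12}x_1X_{13}y_5X_{24}x_4X_{14}y_6X_{23}x_3X_{34}Y_{34}y_4$\\
$X_{13}$ & $y_1Y_{14}x_5Y_{24}y_2Y_{12}x_6Y_{23}y_3Y_{13}x_2X_{12}y_6X_{14}x_1X^*_{13}x_3X_{23}y_5X_{24}x_4X_{34}Y_{34}y_4$\\
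$X_{14}$ & $y_1Y_{14}x_5Y_{24}y_2Y_{12}x_6Y_{23}y_3Y_{13}x_2X_{23}y_6X_{12}x_1X^*_{14}x_4X_{24}y_5X_{13}x_3X_{34}Y_{34}y_4$\\
$X_{23}$ & $y_1Y_{14}x_5Y_{13}y_3Y_{23}x_6Y_{12}y_2Y_{24}x_3X^*_{23}x_2X_{12}y_6X_{14}x_1X_{13}y_5X_{24}x_4X_{34}Y_{34}y_4$\\
\hline
$Y_{12}$ & $y_1Y_{14}x_5Y_{23}y_2X_{13}x_1X_{12}Y^*_{12}x_6Y_{34}y_3Y_{13}x_2X_{24}y_5X_{14}x_4X_{34}y_6X_{23}x_3Y_{24}y_4$\\
$Y_{13}$ & $y_1Y_{14}x_6Y_{12}y_2Y_{24}x_3X_{13}y_5X_{14}x_1X_{12}y_6X_{23}x_2Y^*_{13}x_5Y_{23}y_3X_{24}x_4X_{34}Y_{34}y_4$\\
$Y_{14}$ & $y_1Y_{12}x_6Y^*_{14}x_5Y_{23}y_2Y_{24}x_3X_{13}y_5X_{14}x_1X_{12}y_6X_{23}x_2Y_{13}y_3X_{24}x_4X_{34}Y_{34}y_4$\\
$Y_{23}$ & $y_1Y_{14}x_5Y^*_{23}x_6Y_{12}y_2Y_{24}x_3X_{13}y_5X_{14}x_1X_{12}y_6X_{23}x_2Y_{13}y_3X_{24}x_4X_{34}Y_{34}y_4$\\
\hline
\end{tabular}
\caption{Paths for Lemma~\ref{lem:Bcell}; a star marks the node that is not crossed}
\label{tbl:paths}
\end{table}

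\begin{lem}\label{lem:Bsolid}
The cell $B$ is solid.
\end{lem}

\begin{proof}
Let $S^+$ be obtained from $S$ by adding a vertex $z$ adjacent to $x_1,x_4,y_1,y_4$. By Lemmas~\ref{lem:small} and \ref{lem:conn}(i), it suffices to show that $S^+$ is 4-connected. Let $R$ be a set of at most three of its vertices.

The vertices $x_1,\dots,x_4$ and the nodes $X_{ij}$ induce a subdivision $S_x$ of $K_4$. Put $S_y=\sigma(S_x)$. Any two of $x_1,\dots,x_4$ are joined by three internally disjoint paths in $S_x$. A fourth path runs through the connected graph formed by $S_y$ and $z$, in which each of them has a neighbour. The same applies to $y_1,\dots,y_4$. Moreover, the four paths
\[
x_1zy_1,\qquad x_2X_{12}Y_{12}y_2,\qquad x_3Y_{24}y_4,\qquad x_4X_{24}y_3
\]
are disjoint. Hence those of $x_1,\dots,x_4,y_1,\dots,y_4$ that are not in $R$ lie in one component $D$ of $S^+-R$.

Call a vertex \emph{settled} if it belongs to $D$ or to $R$. A vertex $v$ is settled whenever it is joined to settled vertices by four paths that share only $v$. This applies to $z$. It applies to $x_5$, which reaches $y_1,y_2,y_3,y_4$ through $Y_{14},Y_{23},Y_{13},Y_{24}$, respectively, and to $x_6$, which reaches them through $Y_{14},Y_{12},Y_{23},Y_{34}$. By symmetry $y_5$ and $y_6$ are settled. The node $X_{12}$ now has the settled neighbours $x_1,x_2,y_6$ and the further path $X_{12}Y_{12}y_1$. So it is settled, and by symmetry so are $X_{34}$, $Y_{12}$ and $Y_{34}$. Every other node has four settled neighbours. Thus $S^+-R=D$.
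\end{proof}

\begin{theo}\label{theo:blocking}
The cell $B$ is blocking.
\end{theo}

\begin{proof}
Let $F$ be a cover of $B$ with two paths, so that its ends are $x_1,x_4,y_1,y_4$. By Lemma~\ref{lem:balance}, applied to the traces of $F$ on the small cells, $F$ uses equally many edges on the two sides of each node, and at least one on each side.

The vertices $x_1,\dots,x_6$ are pairwise non-adjacent, and two of them are ends of $F$. Hence exactly ten edges of $F$ are incident with them. On the other hand, each of the ten nodes other than $Y_{12}$ and $Y_{34}$ has its black side contained in $\{x_1,\dots,x_6\}$, and so takes at least one of these edges. It follows that each takes exactly one, and that $F$ uses neither $x_6Y_{12}$ nor $x_6Y_{34}$. The same count applies to $y_1,\dots,y_6$, and in particular $F$ uses neither $y_6X_{12}$ nor~$y_6X_{34}$.

Thus $F$ uses exactly one edge on each side of every node, and we may regard it as a pair of disjoint paths spanning $S$. It contains the edges $X_{12}Y_{12}$ and $X_{34}Y_{34}$. The only edges left at $y_6$ lead to $X_{14}$ and $X_{23}$. These two nodes are then unavailable to $y_5$. Arguing in the same way at $x_6$ and $x_5$, we find that $F$ contains the paths
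\[
X_{14}y_6X_{23},\qquad X_{13}y_5X_{24},\qquad Y_{14}x_6Y_{23},\qquad Y_{13}x_5Y_{24}.
\]
Consequently it avoids $y_2X_{13}$, $y_3X_{24}$, $x_2Y_{13}$ and $x_3Y_{24}$.

Let $U$ consist of $x_1,\dots,x_4,y_5,y_6$ and the six nodes $X_{ij}$, so that the complement of $U$ in $S$ is $\sigma(U)$. The only edges of $F$ leaving $U$ are $X_{12}Y_{12}$ and $X_{34}Y_{34}$. Hence $F[U]$ consists of two paths, with ends $x_1,x_4,X_{12},X_{34}$. We claim that one of them joins $x_1$ to $X_{12}$ and the other joins $x_4$ to $X_{34}$. It suffices to find one of these two paths.

Recall that each $X_{ij}$ is adjacent in $F$ to exactly one of $x_i$ and $x_j$. Since the claim is invariant under $\tau$, we may assume that $X_{14}$ is adjacent to $x_1$. As $x_1$ is an end, $F$ must then contain $X_{12}x_2$ and $X_{13}x_3$. If $X_{23}$ is adjacent to $x_2$, then $x_1X_{14}y_6X_{23}x_2X_{12}$ is one of the two paths. Otherwise the neighbours of $x_3$ in $F$ are $X_{13}$ and $X_{23}$. Then $X_{34}$ is adjacent to $x_4$, and the edge $x_4X_{34}$ is one of the two paths. This proves the claim.

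By symmetry, $F[\sigma(U)]$ joins $y_1$ to $Y_{12}$ and $y_4$ to $Y_{34}$. So $F$ consists of an $x_1y_1$-path and an $x_4y_4$-path.
\end{proof}

\begin{cor}\label{cor:strict}
For every even $m\ge 224$ there is a strict cell of order $m$ which is a product of at least three solid cells.
\end{cor}

\begin{proof}
Write $m=216+8t+2s$ with $t\ge 1$ and $0\le s\le 3$. Let $B_1$ and $B_2$ be versions of $B$ of orders $108$ and $108+2s$, and let $H$ be the product of $t$ copies of $H_8$. The cell $B_1HB_2$ is strict by Theorem~\ref{theo:blocking} and Lemma~\ref{lem:strict}. Its $t+2$ factors are solid by Lemmas~\ref{lem:small} and~\ref{lem:Bsolid}.
\end{proof}

\section{Results}\label{sec:results}
\noindent We obtain hypohamiltonian graphs by closing a product of cells into a ring. As in \cite{J2}, the ring is twisted so that the two colours are interchanged on going round it once.

\begin{theo}\label{theo:hypoham}
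For every even $n\ge 232$ there is a $4$-regular $4$-connected hypohamiltonian graph of order $n$.
\end{theo}

\begin{proof}
Let $W$ be the strict cell of order $n-8$ given by Corollary~\ref{cor:strict}, and let $H$ be a copy of $H_8$. Form the product $WH$ and add the edges $a_Wa'_H$ and $b_Wb'_H$. The resulting graph $G$ is 4-regular and has order $n$. It arises from a cycle with all edges doubled by substituting solid cells for the vertices, so it is 4-connected by Lemma~\ref{lem:conn}(ii).

Suppose that $G$ has a Hamiltonian cycle. Its trace on $W$ is a single $a_Wb'_W$-path or a single $b_Wa'_W$-path. In the first case, the edges of the cycle between $W$ and $H$ are exactly $a_Wa'_H$ and $b'_Wa_H$. The trace on $H$ then has two black ends and no white end. In the second case these edges are $b_Wb'_H$ and $a'_Wb_H$, and the trace on $H$ has two white ends and no black end. Both cases contradict Lemma~\ref{lem:balance}.

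Finally, let $v$ be any vertex of $G$. By Lemma~\ref{lem:product}, $WH$ is a cell, so $WH-v$ has a Hamiltonian $a_Wa'_H$-path or a Hamiltonian $b_Wb'_H$-path. One of the two added edges completes it to a Hamiltonian cycle of $G-v$.
\end{proof}

For paths we use Jooken's construction \cite[Section~2.3]{J1}, in which five pieces replace the edges of a perfect matching of the Petersen graph. We include a short proof for our cells.

\begin{theo}\label{theo:hypotrace}
For every even $n\ge 1120$ there is a $4$-regular $4$-connected bipartite hypotraceable graph of order $n$.
\end{theo}

\begin{proof}
Take five strict cells $W_i$, $i\in\mathbb{Z}_5$, from Corollary~\ref{cor:strict}, four of order 224 and one of order $n-896$. Denote the terminals of $W_i$ by $a_i,a'_i,b_i,b'_i$. Add the ten edges
\[
b_ia_{i-1}\quad\text{and}\quad b'_ia'_{i+2}\qquad(i\in\mathbb{Z}_5),
\]
which we call \emph{links}. The resulting graph $G$ is 4-regular and bipartite.

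Contracting each $W_i$ gives $K_5$. Let $M$ be the multigraph obtained by contracting the solid factors of the cells $W_i$ instead. Then $M$ arises from $K_5$ by repeatedly splitting a vertex into two vertices $u,w$ joined by a double edge, each of which keeps two of the old edges. This operation preserves 4-edge-connectivity. Indeed, consider a cut separating $u$ from $w$. Either $w$ is alone on its side and the cut has size~4, or moving $w$ to the other side gives a cut of the previous multigraph without increasing the size. Hence $G$ is 4-connected by Lemma~\ref{lem:conn}(ii).

Direct each link from its white end to its black end. At $W_i$, pair the link entering $a_i$ with the link leaving $b'_i$, and the link entering $a'_i$ with the link leaving $b_i$. Following these pairs gives the Euler tour
\[
T=(0,2,1,3,2,4,3,0,4,1,0)
\]
of $K_5$, which as a cyclic sequence is invariant under the translations of $\mathbb{Z}_5$. By (C1), each passage of $T$ through $i$ corresponds to a Hamiltonian path of~$W_i$.

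Suppose that $G$ has a Hamiltonian path $P$. Choose a set $Z$ of two indices such that both ends of $P$ lie in cells indexed by $Z$. After a translation we have $Z=\{0,1\}$ or $Z=\{0,2\}$. For each $i\notin Z$, strictness shows that $P$ uses exactly two links at $W_i$, and that these are paired. Cut $T$ at every occurrence of an element of $Z$. In each of the four resulting sections, $P$ uses all links or none. Moreover, each of the three indices outside $Z$ occurs exactly once in the sections that are used.

If $Z=\{0,1\}$, the sections are
\[
(0,2,1),\quad (1,3,2,4,3,0),\quad (0,4,1),\quad (1,0).
\]
The index 3 then occurs twice or not at all, a contradiction. If $Z=\{0,2\}$, the sections are
\[
(0,2),\quad (2,1,3,2),\quad (2,4,3,0),\quad (0,4,1,0).
\]
Each has an even number of entries outside $Z$, so the total cannot be three. Thus $G$ has no Hamiltonian path.

Now let $v$ be a vertex of $G$. After a translation we may assume that it lies in $W_2$. If $v$ is black, then $W_2-v$ has a Hamiltonian $b_2b'_2$-path. We extend it forwards from its two ends along the parts $(2,1)$ and $(2,4,3,0)$ of $T$. If $v$ is white, then $W_2-v$ has a Hamiltonian $a_2a'_2$-path. We extend it backwards along the parts $(3,2)$ and $(4,1,0,2)$. In both cases each of the other four cells is entered exactly once, and we traverse it by a path from (C1). This gives a Hamiltonian path of $G-v$.
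\end{proof}

\begin{cor}
We have
\[
C^1_4\le 232\quad\text{and}\quad P^1_4\le 1120,
\]
and both bounds remain valid if only $4$-regular graphs are admitted.
\end{cor}

\begin{proof}
If $G$ is hypohamiltonian, then a Hamiltonian cycle of $G-v$ is a longest cycle of $G$ that misses $v$. The same holds for paths in a hypotraceable graph. Apply Theorems~\ref{theo:hypoham} and~\ref{theo:hypotrace}.
\end{proof}

\section{Conclusions}\label{sec:con}
\noindent The graphs constructed here have $2n$ edges, the fewest that minimum degree 4 allows. Their orders, on the other hand, are unlikely to be the least possible. Any blocking cell of order $m$ gives a 4-regular hypohamiltonian graph of order $2m+16$, so a computer search for small blocking cells is a natural next step. All our graphs have even order and contain nontrivial edge cuts of size~4. We leave open whether either feature can be avoided.

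Meredith \cite{M} constructed non-Hamiltonian $k$-regular $k$-connected graphs for every $k\ge 3$. The Petersen graph and Theorem~\ref{theo:hypoham} show that for $k=3$ and $k=4$ such graphs can be hypohamiltonian. We do not know whether a $k$-regular hypohamiltonian graph can be $k$-connected when $k\ge 5$.

\end{document}
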